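# Zero-error codes for the binary adder channel stay a constant below capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Codes $A_1,\dots,A_T\subseteq\{0,1\}^n$ are uniquely decodable if all sums $a_1+\dots+a_T\in\mathbb Z^n$ with $a_j\in A_j$ are distinct. Their sum rate is at most the Shannon sum capacity of the $T$-user binary adder channel. We prove that it is smaller by at least an absolute constant, for every $T\ge2$. So such codes cannot approach capacity, either for fixed $T$ or as $T\to\infty$. For two users we prove $|A_1||A_2|\le 2^{1.4603n}$. The main tool extends the coordinatewise entropy method for union-closed families to dependent samples, by reading the two samples in opposite orders.

## 1. Introduction

Entropies and rates are in nats unless bits are specified. For nonempty uniquely decodable codes $A_1,\dots,A_T\subseteq\{0,1\}^n$, the *sum rate* is
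$$R=\frac1n\sum_{j=1}^T\ln|A_j|.$$
The *zero-error sum capacity* $Z_T$ is the supremum of $R$ over all $n$ and all such codes. If a vanishing average probability of error is allowed, the sum capacity is
$$C_T=H\big(\mathrm{Bin}(T,\tfrac12)\big),$$
and $Z_T\le C_T$ [CW, SO]. We ask whether $Z_T=C_T$ for some $T\ge 2$, and whether $C_T-Z_T\to0$.

### Previous results

**Two users.** The bound $Z_2\le 3/2$ bits goes back to Lindström [Li]. Constructions give $Z_2\ge1.3178$ bits [MÖ], with later improvements in [BN, Yu].

When one code has rate tending to $1$ bit, the upper bound on the sum rate was lowered to $1.4922$ bits by Urbanke and Li [UL], to $1.4798$ by Ordentlich and Shayevitz [OS], and to $1.4228$ by Austrin, Kaski, Koivisto and Nederlof [AKKN].

The unrestricted bound $3/2$ was first broken in August 2026 by Zhang [Zh]. Yu [Yu] then gave a further upper bound by a continuous projection argument.

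**Three or more users.** To my knowledge, the best upper bound on $Z_T$ for every $T\ge3$ was $C_T$ itself; see [Gu, BN] for background. Chang and Weldon [CW] showed that $Z_T/C_T\to1$. Hughes and Cooper [HC] constructed codes within about $0.547$ bits of $C_T$ for all $T$. Whether the asymptotic capacity can be achieved is recorded as open in [Ex].

### New results

**Theorem 1.**

- **(a)** $Z_2\le1.4603$ bits.
- **(b)** For every $T\ge3$, $\;Z_T\le C_T-\dfrac1{375\,T^4}$.
- **(c)** For every $T\ge100$, $\;Z_T\le C_T-0.0016$.

*In particular, $C_T-Z_T\ge10^{-11}$ for every $T\ge2$.*

Both questions therefore have a negative answer. Together with [HC], the theorem determines the order of the gap: $C_T-Z_T=\Theta(1)$. The constants in (b) and (c) are not optimized, and the exact values of $Z_T$ remain open.

For $T=2$, the strict inequality is Zhang's. Part (a) contributes the constant $1.4603$ and an independent proof. I have seen only excerpts of [Zh, Yu] and cannot quote their constants. For comparison, the projection argument of [OS] gives $1.4798$ even when one code is assumed to have full rate.

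### Method and credit

The starting point is Gilmer's method [Gi], which was sharpened by Alweiss, Huang and Sellke [AHS]. Two independent samples are revealed one coordinate at a time. The conditional laws of their next coordinates are then independent random objects. This reduces an $n$-dimensional entropy inequality to a kernel integrated against a product measure. In [AHS], a power series with nonnegative coefficients controls the kernel, and a one-variable inequality remains.

Unique decodability constrains *every* coupling of the codewords, so we want dependent samples. Dependent samples were used by Sawin [Sa] for union-closed families and by Fang and Huang [FH] for cancellative pairs. Sequential couplings such as Sawin's lose the independence of the conditional laws. Lemma 3 keeps it, by reading one sample forwards and the other backwards. (Time reversal appears in a different coupling, for Gaussian transport, in [CFM].) Pointwise bounds and Jensen's inequality then give (a), and the same coupling gives (b).

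Part (c) uses a second coupling, built on the coordinatewise Gaussian transport of Talagrand [Ta]. The use of both sums and differences is due to van Tilborg [vT], and correlated pairs of codewords appear in [AKKN].

## 2. Preliminaries

Write $h$ for the binary entropy function and put $\gamma_T=\frac12\ln(\pi eT/2)$. Besides basic properties of entropy [CT] and Hermite expansions [O'D, Ch. 11], we use the following standard facts.

- **(F1)** For every probability mass function $r$, we have $H(W)\le-\mathbb E\ln r(W)$.
- **(F2)** An integer-valued variable of variance $v$ has entropy at most $\frac12\ln\big(2\pi e(v+\frac1{12})\big)$.
- **(F3)** A sum of $T$ independent Bernoulli variables has entropy at most $C_T$ [SO].
- **(F4)** The law $r$ of such a sum is supported on an interval of integers and satisfies Newton's inequalities
$$r(k)^2\ge\Big(1+\frac1k\Big)\Big(1+\frac1{T-k}\Big)r(k-1)r(k+1)\qquad(0<k<T).$$
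- **(F5)** $C_T-\gamma_T\to0$ as $T\to\infty$, by Stirling's formula.

For $|z|\le1$, put
$$\psi(z)=\ln2-h\Big(\frac{1+z}2\Big)=\sum_{k\ge1}\frac{z^{2k}}{2k(2k-1)}.$$

**Lemma 2.** For $T\ge2$, we have $C_T-C_{T-1}\ge\frac1{2T}$ and $C_T\ge\gamma_T-T^{-2}$.

*Proof.* Let $M$ be the average of $t$ independent uniform signs $\varepsilon_1,\dots,\varepsilon_t$. Since $\mathbb E[\varepsilon_1\mid M]=M$,
$$C_t-C_{t-1}=I(\varepsilon_1;M)=\mathbb E\psi(M).$$
The series for $\psi$ and the bound $\ln2-\frac7{12}<\frac19$ give
$$\frac{z^2}2\le\psi(z)\le\frac{z^2}2+\frac{z^4}{12}+\frac{z^6}9.$$
Also $\mathbb EM^2=1/t$, $\mathbb EM^4\le3/t^2$ and $\mathbb EM^6\le15/t^3$. Hence
$$\frac1{2t}\le C_t-C_{t-1}\le\frac1{2t}+\frac1{4t^2}+\frac5{3t^3}\le\gamma_t-\gamma_{t-1}+\frac5{3t^3}.$$
Summing the upper bound over $t>T$ and using (F5) gives $\gamma_T-C_T\le 5/(6T^2)$. ∎

Fix uniquely decodable codes of sum rate $R$. Let $X^1,\dots,X^T$ be independent, with $X^j$ uniform on $A_j$. For $J\subseteq[T]$, put
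$$X=\sum_{j\in J}X^j,\qquad Y=\sum_{j\notin J}X^j.$$
Then $H(X)+H(Y)=nR$.

The map $(x,y)\mapsto x+y$ is injective on the product of the supports of $X$ and $Y$. So is $(x,y)\mapsto x-y$, since $x-y=x'-y'$ implies $x+y'=x'+y$. Thus, **for every coupling** of the laws of $X$ and $Y$, and for either sign,
$$nR=H(X\pm Y)+I(X;Y).\tag{1}$$
All of this remains true if the alphabet $\{0,1\}$ is replaced by $\{-1,1\}$.

## 3. Coupling in opposite orders

Let $X=(X_1,\dots,X_n)$ and $Y=(Y_1,\dots,Y_n)$ have finitely supported laws $\mu$ and $\nu$. Define the random laws
$$P_i=\mathrm{Law}(X_i\mid X_{<i}),\qquad Q_i=\mathrm{Law}(Y_i\mid Y_{>i}).$$
For a joint law $\kappa$, write $I(\kappa)$ for the mutual information of its two components.

**Lemma 3.** For each $i$ and each possible value $(P,Q)$ of $(P_i,Q_i)$, choose a coupling $\kappa_i^{P,Q}$ of $P$ and $Q$. There is a coupling $\pi$ of $\mu$ and $\nu$ under which:

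1. for each $i$, the vectors $X_{<i}$ and $Y_{>i}$ are independent, and hence so are $P_i$ and $Q_i$;
2. given $(X_{<i},Y_{>i})$, the pair $(X_i,Y_i)$ has law $\kappa_i^{P_i,Q_i}$;
3. $I(X;Y)=\sum_i\mathbb E\,I\big(\kappa_i^{P_i,Q_i}\big)$.

*Proof.* On $\operatorname{supp}\mu\times\operatorname{supp}\nu$, define
$$K_i(x,y)=\frac{\kappa_i^{P_i,Q_i}(x_i,y_i)}{P_i(x_i)Q_i(y_i)},\qquad \pi(x,y)=\mu(x)\nu(y)\prod_{i=1}^nK_i(x,y).$$
The factor $K_i$ is nonnegative and depends only on $(x_{\le i},y_{\ge i})$. Let $\mathbb E_0$ denote expectation under $\mu\otimes\nu$. Because $\kappa_j^{P,Q}$ has marginals $P$ and $Q$,
$$\mathbb E_0[K_j\mid X_{<j},Y]=1,\qquad \mathbb E_0[K_j\mid X,Y_{>j}]=1.\tag{2}$$
The factors $K_l$ with $l<j$ are functions of $(X_{<j},Y)$. Those with $l>j$ are functions of $(X,Y_{>j})$.

Consider $\mathbb E_0[f\,K_1\cdots K_n]$. If $f=f(Y)$, the first identity in (2) removes $K_n,\dots,K_1$ in that order. If $f=f(X)$, the second removes $K_1,\dots,K_n$. So $\pi$ is a probability measure with marginals $\mu$ and $\nu$.

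If $f=f(X_{\le i},Y_{\ge i})$, the first identity removes $K_n,\dots,K_{i+1}$, and the second then removes $K_1,\dots,K_{i-1}$. Thus $\mathbb E_\pi f=\mathbb E_0[fK_i]$. Equivalently,
$$\pi(x_{\le i},y_{\ge i})=\mu(x_{<i})\,\nu(y_{>i})\,\kappa_i^{P_i,Q_i}(x_i,y_i).$$
This proves statements 1 and 2. Statement 3 follows from statement 2 and the identity $I(X;Y)=\sum_i\mathbb E_\pi\ln K_i$. ∎

## 4. Two users

In this section the alphabet is $\{-1,1\}$. For laws $P,Q$ on $\{-1,1\}$ and $s\in\mathbb R$, define
$$\Phi_s(P,Q)=\max_\kappa\big\{s\operatorname{Cov}_\kappa(x,y)-I(\kappa)\big\},$$
where $\kappa$ ranges over the couplings of $P$ and $Q$. For $s>0$ and $0\le V\le1$, define
$$F_s(V)=\int_0^s\Big(\coth2t-\sqrt{\coth^22t-V}\Big)\,dt.$$
By the binomial series, $F_s$ is a power series in $V$ with nonnegative coefficients. In particular, it is increasing and convex.

**Lemma 4.** For $s>0$,
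$$\tfrac12\big(\Phi_s(P,Q)+\Phi_{-s}(P,Q)\big)\ge F_s(\operatorname{Var}P\cdot\operatorname{Var}Q).$$
If $P$ is uniform, then $\Phi_s(P,Q)=F_s(\operatorname{Var}Q)$.

*Proof.* Let $a,b$ be the means of $P,Q$, and put $V=(1-a^2)(1-b^2)$. If $V=0$, all the quantities vanish, so assume $V>0$.

The couplings are
$$\kappa_z(x,y)=\tfrac14\big((1+ax)(1+by)+zxy\big),$$
where the covariance $z$ ranges over a compact interval. By Cauchy–Schwarz, $z^2\le V$. The function $z\mapsto I(\kappa_z)$ is strictly convex, with derivative
$$\frac14\ln\frac{\kappa_z(1,1)\,\kappa_z(-1,-1)}{\kappa_z(1,-1)\,\kappa_z(-1,1)}=\frac14\ln\frac{V+2abz+z^2+2z}{V+2abz+z^2-2z}.$$
This derivative vanishes at $0$ and tends to $\pm\infty$ at the endpoints. So for $t\ne0$, the maximizer $z_t$ in $\Phi_t$ is unique, has the sign of $t$, and solves
$$z^2-2(\coth2t-ab)z+V=0.$$
As for any Legendre transform of a strictly convex function, $\frac d{dt}\Phi_t=z_t$. Also $\Phi_0=0$.

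The two roots of the quadratic have product $V$, so $z_t$ is the root of smaller absolute value. Put $\zeta(w)=w-\sqrt{w^2-V}$ for $w\ge\sqrt V$. For $t>0$ we obtain
$$z_t=\zeta(\coth2t-ab),\qquad -z_{-t}=\zeta(\coth2t+ab).$$
Both arguments are at least $\sqrt V$, since each has the form $(z^2+V)/(2|z|)$.

The function $\zeta$ is convex, so $\frac12(z_t-z_{-t})\ge\zeta(\coth2t)$. Integrating over $0<t<s$ gives the inequality. If $a=0$, then $z_t=\zeta(\coth2t)$, which gives the equality. ∎

Let $\eta(u)$ be the entropy of a $\{-1,1\}$-valued variable of variance $u$.

**Lemma 5.** The function $\eta$ is increasing and concave on $[0,1]$, and
$$\eta(u)+\eta(v)\le\ln2+\eta(uv)\qquad(0\le u,v\le1).$$

*Proof.* The first two claims follow from
$$\eta(u)=\ln2-\sum_{k\ge1}\frac{(1-u)^k}{2k(2k-1)}.$$
Differentiating gives
$$u\eta'(u)=\frac12-\sum_{k\ge1}\frac{(1-u)^k}{4k^2-1},$$
which is increasing in $u$. Hence $u\mapsto\eta(u)-\eta(uv)$ is nondecreasing. Its value at $u=1$ is $\ln2-\eta(v)$. ∎

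**Proof of Theorem 1(a).** Take $X=X^1$ and $Y=X^2$, and put
$$\bar V=\frac1n\sum_i\mathbb E[\operatorname{Var}P_i\cdot\operatorname{Var}Q_i],$$
with $P_i$ and $Q_i$ independent. The chain rule, Lemma 5 and Jensen's inequality give
$$R=\frac1n\sum_i\mathbb E\big[\eta(\operatorname{Var}P_i)+\eta(\operatorname{Var}Q_i)\big]\le\ln2+\eta(\bar V).\tag{3}$$

We next prove a bound that decreases in $\bar V$. Fix $s>0$ and let $\lambda(s)=\ln(e^s+2e^{-s})$. Define a law $r$ by
$$r(0)=e^{s-\lambda(s)},\qquad r(\pm2)=e^{-s-\lambda(s)}.$$
For signs $x,y,\sigma$, we have $-\ln r(x-\sigma y)=\lambda(s)-\sigma sxy$. By (1) and (F1), every coupling therefore satisfies
$$nR+\sigma s\,\mathbb E\langle X,Y\rangle-I(X;Y)\le n\lambda(s).$$
Apply Lemma 3 with local couplings that attain $\Phi_{\sigma s}$. Since $P_i$ and $Q_i$ are independent, this gives
$$nR+\sigma s\langle\mathbb EX,\mathbb EY\rangle+\sum_i\mathbb E\,\Phi_{\sigma s}(P_i,Q_i)\le n\lambda(s).$$
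The joint law of $(P_i,Q_i)$ is the same for both values of $\sigma$. Averaging over $\sigma$ cancels the term containing the means. Lemma 4 and the convexity of $F_s$ then yield
$$R\le\lambda(s)-F_s(\bar V).\tag{4}$$

It remains to compare (3) and (4) at one point. Let $\kappa$ be the following law.

| | $y=1$ | $y=-1$ |
|---|---|---|
| $x=1$ | $0.083$ | $0.417$ |
| $x=-1$ | $0.014$ | $0.486$ |

Here $x$ is uniform, $\Pr(y=1)=0.097$, and $d:=\Pr(x\ne y)=0.431$. Let $V_0=\operatorname{Var}y$. To within $10^{-6}$,
$$h(0.097)=0.318441,\qquad h(d)=0.683595,\qquad H(\kappa)=0.981750.$$
Consequently
$$\ln2+h(0.097)<1.0116,\qquad I(\kappa)<0.02985,\qquad h(d)+d\ln2<0.98235.$$

If $\bar V\le V_0$, then (3) gives $R<1.0116$.

If $\bar V>V_0$, choose $s>0$ with $e^{2s}=2(1-d)/d$. Then $r(0)=1-d$ and $r(\pm2)=d/2$, so
$$\lambda(s)-s(1-2d)=H(r)=h(d)+d\ln2.$$
By the equality in Lemma 4,
$$F_s(\bar V)\ge F_s(V_0)\ge s(1-2d)-I(\kappa).$$
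Now (4) gives $R\le h(d)+d\ln2+I(\kappa)<1.0122$.

In both cases $R<1.0122<1.4603\ln2$. ∎

## 5. A fixed number of users

**Proof of Theorem 1(b).** Use the alphabet $\{0,1\}$, and take $X=X^1$ and $Y=X^2+\dots+X^T$. Put
$$u_i=\mathbb E\operatorname{Var}P_i,\qquad v_i=\mathbb E\operatorname{Var}Q_i,\qquad\delta=C_T-R.$$

*Step 1: the gain from coupling.* We show that
$$\delta\ge\frac2{nT^2}\sum_iu_iv_i.\tag{5}$$

Let $r_i$ be the law of $X_i+Y_i$ when $X$ and $Y$ are independent. Put $f_i=-\ln r_i$ on its support. By (F4) and the inequality $\ln(1+1/k)\ge2/(2k+1)$, the second differences satisfy
$$f_i(k+1)-2f_i(k)+f_i(k-1)\ge\frac2{2k+1}+\frac2{2(T-k)+1}\ge\frac4{T+1}\ge\frac3T\tag{6}$$
whenever they are defined.

For values $P,Q$ of $P_i,Q_i$, with means $\bar x,\bar y$, use the local coupling
$$\kappa(x,y)=P(x)Q(y)\Big(1-\frac{(x-\bar x)(y-\bar y)}T\Big).$$
It is nonnegative, because $|x-\bar x|\le1$ and $|y-\bar y|\le T-1$. The inequality $\ln t\le t-1$ gives
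$$I(\kappa)\le T^{-2}\operatorname{Var}P\operatorname{Var}Q.\tag{7}$$
We also have
$$\mathbb E_\kappa f_i(x+y)-\mathbb E_{P\otimes Q}f_i(x+y)\le-3T^{-2}\operatorname{Var}P\operatorname{Var}Q.\tag{8}$$
Indeed, both sides vanish if $\operatorname{Var}P=0$. Otherwise $D(y)=f_i(y+1)-f_i(y)$ is defined on the support of $Q$, and the left side equals
$$-T^{-1}\operatorname{Var}P\cdot\operatorname{Cov}_Q(y,D(y)).$$
By (6), $D(y)-3y/T$ is nondecreasing. So this covariance is at least $(3/T)\operatorname{Var}Q$, which proves (8).

Take the coupling from Lemma 3. Since $P_i$ and $Q_i$ are independent, the average of $P_i\otimes Q_i$ is the product of the laws of $X_i$ and $Y_i$. Hence, by (F3),
$$\mathbb E\big[\mathbb E_{P_i\otimes Q_i}f_i(x+y)\big]=H(r_i)\le C_T.$$
Combining this with (1), (F1), (7) and (8) gives
$$nR\le\sum_i\mathbb Ef_i(X_i+Y_i)+I(X;Y)\le nC_T-\frac2{T^2}\sum_iu_iv_i.$$
This is (5).

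*Step 2: a large rate forces a gain.* Put
$$a_i=H(X_i\mid X_{<i}),\qquad b_i=H(Y_i\mid Y_{>i}),\qquad w_i=a_i+b_i-C_{T-1}.$$
Suppose $w_i>0$. By (F3), $b_i\le C_{T-1}$, so $a_i\ge w_i$. Concavity of the logarithm gives
$$h(p)\le2\ln\big(\sqrt p+\sqrt{1-p}\big)\le2\sqrt{p(1-p)}.$$
By Jensen's inequality, $u_i\ge a_i^2/4\ge w_i^2/4$.

Since $a_i\le\ln2$ and $C_{T-1}\ge C_2=\frac32\ln2$, we also have $b_i>\frac12\ln2$. By (F2) and Jensen's inequality,
$$v_i\ge\frac1{\pi e}-\frac1{12}>\frac1{30}.$$

Thus $u_iv_i\ge(w_i)_+^2/120$ for every $i$, where $w_+=\max(w,0)$. The average of the $w_i$ is $R-C_{T-1}$, which is at least $\frac1{2T}-\delta$ by Lemma 2. So (5) and convexity give
$$\delta\ge\frac1{60T^2}\Big(\frac1{2T}-\delta\Big)_+^2.$$
If $\delta\le1/(10T)$, the right side is at least $1/(375T^4)$. If $\delta>1/(10T)$, the desired bound is immediate. ∎

## 6. Many users

We return to the alphabet $\{-1,1\}$. The idea is that a sum of nearly maximal entropy is almost a linear function of a Gaussian vector. In contrast, the linear part of a sign has squared norm at most $2/\pi$. The linear parts of different users must therefore overlap. We use this overlap to construct a coupling that violates (1).

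**Lemma 6.** Let $S$ take finitely many values in a translate of $(2\mathbb Z)^n$. Using additional independent randomness, one can construct a standard Gaussian vector $G\in\mathbb R^n$ such that
$$\frac1n\mathbb E\langle S,G\rangle\ge\frac{2e^{H(S)/n}}{\sqrt{2\pi e}}-\frac1{\sqrt3}.$$

*Proof.* First let $n=1$, and let $p$ be the law of $S$. Take $U$ uniform on $[-1,1]$ and independent of $S$. The density of $S+U$, evaluated at $S+U$, equals $p(S)/2$ almost surely.

The quantile transform gives a standard Gaussian $G$, which is a function of $S+U$, and a bounded nondecreasing function $\tau$ with $S+U=\tau(G)$. If $\varphi$ is the Gaussian density, then $\tau'(G)=2\varphi(G)/p(S)$ almost surely. Integration by parts and Jensen's inequality give
$$\mathbb E[(S+U)G]=\int\varphi\,d\tau\ge\mathbb E\tau'(G)\ge e^{\mathbb E\ln\tau'(G)}=\frac{2e^{H(S)}}{\sqrt{2\pi e}}.$$
By Cauchy–Schwarz, $\mathbb E[UG]\le1/\sqrt3$. This proves the case $n=1$.

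For general $n$, construct $G_i$ in this way from the conditional law of $S_i$ given $S_{<i}$, using a fresh uniform variable $U_i$. Given $(S_{<i},U_{<i})$, the variable $G_i$ is standard Gaussian. So $G$ is a standard Gaussian vector. Average the one-dimensional bounds, and apply convexity of the exponential and the chain rule. ∎

**Lemma 7.** Let $W$ take finitely many values in a translate of $(2\mathbb Z)^n$. Suppose $\mathbb E\|W-\mathbb EW\|^2\le nv$, where $v\ge50$. Then
$$\frac1nH(W)\le\frac12\ln\frac{\pi ev}2+10^{-6}.$$

*Proof.* For every real $c$, Poisson summation gives
$$\sum_{k\in\mathbb Z}e^{-(2k+c)^2/(2v)}\le\sqrt{\frac{\pi v}2}\Big(1+2\sum_{m\ge1}e^{-\pi^2vm^2/2}\Big)\le\sqrt{\frac{\pi v}2}\,(1+10^{-6}).$$
Apply (F1) with $r(w)$ proportional to $e^{-\|w-\mathbb EW\|^2/(2v)}$ on the translated lattice. ∎

**Proof of Theorem 1(c).** Let $T\ge100$. By Lemma 2, it suffices to prove $R<\gamma_T-0.0017$. Suppose instead that $R\ge\gamma_T-0.0017$.

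Apply Lemma 6 to $S=\sum_jX^j$, which has entropy $nR$. We obtain a standard Gaussian vector $G$, defined jointly with $X^1,\dots,X^T$, such that
$$\mathbb E\langle S,G\rangle\ge n\sqrt T\Big(e^{-0.0017}-\frac1{\sqrt{300}}\Big)\ge0.94\,n\sqrt T.\tag{9}$$
Put $f_j(g)=\mathbb E[X^j\mid G=g]\in[-1,1]^n$. For $J\subseteq[T]$, put $f_J=\sum_{j\in J}f_j$.

*Step 1: splitting the users.* Let $\rho=0.06$. Let $N,N'$ be jointly Gaussian standard vectors with $\mathbb E[N_iN'_l]=\rho\,\mathbf 1_{i=l}$. For bounded measurable $f,g:\mathbb R^n\to\mathbb R^n$, define the bilinear form
$$B(f,g)=\tfrac12\,\mathbb E\big\langle f(N),\,g(N')-g(-N')\big\rangle=\sum_{k\text{ odd}}\rho^k\langle f^{[k]},g^{[k]}\rangle_{L^2}.$$
Here $f^{[k]}$ is the degree-$k$ part of the Hermite expansion of $f$. Its linear part satisfies
$$\|f^{[1]}\|_{L^2}^2=\sum_{i,l}\big(\mathbb E[f(N)_iN_l]\big)^2.$$

If $\phi$ is a scalar function with $|\phi|\le1$ and $a$ is a unit vector, then
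$$\mathbb E[\phi(N)\langle a,N\rangle]\le\mathbb E|N_1|=\sqrt{2/\pi}.$$
Applying this to each coordinate of $f_j$ gives $\|f_j^{[1]}\|_{L^2}^2\le2n/\pi$. Since $\|f_j\|_{L^2}^2\le n$, we get
$$B(f_j,f_j)\le n\Big(\frac{2\rho}\pi+\rho^3\Big).$$
On the other hand, $f_{[T]}(G)=\mathbb E[S\mid G]$. By (9) and Cauchy–Schwarz,
$$B(f_{[T]},f_{[T]})\ge\rho\sum_i\big(\mathbb E[S_iG_i]\big)^2\ge0.94^2\rho\,nT.$$
Subtracting the diagonal terms gives
$$\sum_{j\ne l}B(f_j,f_l)\ge\rho\Big(0.94^2-\frac2\pi-\rho^2\Big)nT\ge0.0146\,nT.$$
For a uniformly random $J\subseteq[T]$, the mean of $B(f_J,f_{J^c})$ is one quarter of this sum. So we can fix $J$ with
$$4B(f_J,f_{J^c})\ge0.0146\,nT.\tag{10}$$

*Step 2: coupling the two groups.* Let $X=\sum_{j\in J}X^j$ and $Y=\sum_{j\notin J}X^j$. Define two couplings $\pi_+$ and $\pi_-$ of their laws as follows. First sample $(N,N')$. Then, independently given this pair, sample $X$ from its conditional law given $G=N$, and sample $Y$ from its conditional law given $G=\pm N'$.

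Both couplings have the correct marginals. Under either one, data processing gives
$$I(X;Y)\le I(N;N')=-\frac n2\ln(1-\rho^2)<0.00181\,n.\tag{11}$$
By construction,
$$\mathbb E_{\pi_+}\langle X,Y\rangle-\mathbb E_{\pi_-}\langle X,Y\rangle=2B(f_J,f_{J^c}).$$

Write $\bar X=X-\mathbb EX$ and $\bar Y=Y-\mathbb EY$. The laws of $X$ and $Y$ are those of sums of independent sign vectors, with $T$ summands in total. Hence $\mathbb E\|\bar X\|^2+\mathbb E\|\bar Y\|^2\le nT$. By (10),
$$\mathbb E_{\pi_+}\|\bar X-\bar Y\|^2+\mathbb E_{\pi_-}\|\bar X+\bar Y\|^2\le2nT-4B(f_J,f_{J^c})\le2\cdot0.9927\,nT.$$
So Lemma 7 applies with $v=0.9927\,T$, either to $X-Y$ under $\pi_+$ or to $X+Y$ under $\pi_-$. For that coupling, (1) and (11) give
$$R\le\gamma_T+\tfrac12\ln0.9927+10^{-6}+0.00181<\gamma_T-0.0018.$$
This contradicts the assumption on $R$. ∎

Finally, (a) gives a gap of more than $0.039$ bits for $T=2$, and (b) gives a gap of more than $10^{-11}$ for $3\le T<100$. With (c), this proves the last assertion of Theorem 1.
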